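\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\barS}{{\bar S}}
\newcommand{\barlambda}{{\bar\lambda}}
\newcommand{\dotL}{{\dot L}}
\newcommand{\dotE}{{\dot E}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cc}{{\sf c}}
\newcommand{\rr}{{\sf r}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\centerline{\bf Tensor Products of Truncated Symmetric Powers}
\centerline{\bf via Row Selection and Roots of Unity}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\section*{Abstract}

Let $E$ be the natural module for a general linear group in positive
characteristic, or for a quantum general linear group at a root of unity, and
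let $\barS(E)$ be its truncated symmetric algebra. Donkin and Geranios showed
that the highest weights of the composition factors of $\barS(E)^{\otimes m}$
are the sums of distinguished partitions whose parameters add up to $m$. We
give a short proof of this theorem which does not use the Mullineux involution.
Distinguished partitions are detected by evaluating a generating function at
roots of unity. In the other direction, the linkage principle is applied to
arbitrary selections of $m+1$ rows, and the required sum is then read off from
the boundary of the diagram.

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let $E$ be
the natural module for $\GL_n(K)$. To know the composition multiplicities of
all tensor products of symmetric powers of $E$ is to know all irreducible
characters of $\GL_n(K)$. A more accessible question is which simple modules
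occur in a product with a given number $m$ of factors. For $m=1$ the answer is
due to Krop, \cite{K}, and Sullivan, \cite{Sull}. For general $m$ one is led to
the quotient $\barS(E)$ of the symmetric algebra by the ideal generated by the
$p$th powers of the elements of $E$. The characters of its homogeneous
components are the modular symmetric functions studied by Doty and Walker,
\cite{DW}.

The composition factors of $\barS(E)^{\otimes m}$ were determined by Donkin and
Geranios, \cite{DG}, Theorem 6.5, in terms of what they call distinguished
partitions. Their proof settles the restricted case by means of the Mullineux
conjecture, as established in \cite{FK} and \cite{B}. It reaches the general
case by a series of inductions, involving a reciprocity principle, node removal
for injective modules and a close analysis of the edge of a diagram.

Our purpose is to prove the same theorem directly. Beyond highest weight theory
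we need two facts about modules, Steinberg's tensor product theorem and the
linkage principle, both of which are also used in \cite{DG}. Restricted and
non-restricted partitions are treated together, and no result of \cite{DG} is
assumed.

The argument rests on two observations. The first is that \emph{any} selection
of rows from the highest weight of a composition factor is again the highest
weight of a composition factor. For $m+1$ rows, linkage then imposes a
congruence, and these congruences, with the obvious bound on the first row,
are enough to split the partition into distinguished pieces. The second is
that, for $m<p$, the multigraded character of $\barS(E)^{\otimes m}$ factorises
when the $m$ grading variables are specialised to suitable roots of unity. The
factorisation has the same shape as Steinberg's theorem, and the coefficient
belonging to a distinguished partition is visibly non-zero.

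Several ingredients have antecedents. Removal of the first or last row is
\cite{DG}, Proposition 3.6, and cores are used there as an obstruction too; we
extend row removal by the familiar argument with extremal weights. Our way of
cutting the boundary is a version of the segments of Mullineux, \cite{Mull},
which are applied to restricted partitions in \cite{DG}, Proposition 4.10.
Congruences of the kind we meet also govern Xu's form of the Mullineux
algorithm, see Brundan and Kujawa, \cite{BK}, Section 6. Restricted
distinguished partitions are transposes of weights in a fundamental alcove.
Mathieu and Papadopoulo, \cite{MP}, studied the corresponding simple modules
through tilting modules and Verlinde's formula, and our use of quantum
dimensions is an elementary relative of their method. Finally, the case $m=1$
of our factorisation is well known. It is the starting point of the recent
proof by Jing and Liu, \cite{JL}, of Doty's non-singularity conjecture, a result
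which implies the case $m=n$ considered in Corollary \ref{large} below.

The paper is arranged as follows. Section 1 lists the standard facts that we
quote, and Section 2 recalls good and special partitions. Section 3 deals with
row selection and the resulting congruences. In Section 4 we show that
distinguished partitions are special. In Section 5 we cut up the boundary and
deduce the theorem. As in \cite{DG}, everything is proved for quantum general
linear groups, with an integer $l\geq 2$ in the role of $p$.

\section{Preliminaries}

\subsection{Combinatorics}

Let $\Lambda(n)$ be the set of $n$-tuples of non-negative integers and
$\Lambda^+(n)$ the subset of weakly decreasing ones, regarded as partitions
with at most $n$ parts. The dominance order is written $\leq$; comparable
elements have the same degree. The transpose of $\lambda$ is $\lambda'$. We
call $\lambda'_j$ the \emph{height} of column $j$, allowing empty columns. With
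$\omega_h=(1^h)$ and $\omega_0=0$ we have
$\lambda=\sum_{j\geq1}\omega_{\lambda'_j}$.

Give $\mathbb Z^n$ the usual inner product. If $\alpha\leq\beta$ in
$\Lambda^+(n)$ then $\beta-\alpha$ is a sum of simple roots, so that
$(\beta-\alpha)\cdot\alpha\geq0$ and
\begin{equation}\label{norm}
\|\beta\|^2\geq\|\alpha\|^2+\|\beta-\alpha\|^2.
\end{equation}

Let $l\geq2$. A partition $\lambda$ is \emph{restricted} if
$\lambda_i-\lambda_{i+1}<l$ for all $i\geq1$. Each $\lambda\in\Lambda^+(n)$ is
uniquely of the form $\lambda^0+l\barlambda$, where
$\lambda^0,\barlambda\in\Lambda^+(n)$ and $\lambda^0$ is restricted.

We write $s_\lambda$ for the Schur polynomial and refer to \cite{Mac},
Chapter I, for its properties.

\subsection{Polynomial Modules}

From now on $K$ is any field and $q\in K$ is a root of unity, with $q\neq1$ if
$K$ has characteristic $0$. Let $l$ be the least positive integer with
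$1+q+\cdots+q^{l-1}=0$, and let $G(n)$ be the quantum general linear group of
\cite{D}, with natural module $E=E_n$. The classical case is $q=1$, $l=p$. The
facts in this subsection may be found in \cite{D}.

Characters of finite dimensional polynomial $G(n)$-modules are symmetric
polynomials in $x_1,\ldots,x_n$. The simple polynomial modules are the
$L(\lambda)=L_n(\lambda)$, $\lambda\in\Lambda^+(n)$, where $\lambda$ is a
weight of $L(\lambda)$ and all weights of $L(\lambda)$ are $\leq\lambda$. The
induced module $\nabla(\nu)=\nabla_n(\nu)$ has character $s_\nu$. It has
$L(\nu)$ as a composition factor, and $[\nabla(\nu):L(\mu)]\neq0$ implies
$\mu\leq\nu$.

The characters $\ch L(\lambda)$ form a basis of the space of symmetric
polynomials with complex coefficients. For $f$ in this space let $[f:\lambda]$
be the coefficient of $\ch L(\lambda)$ in $f$. Thus
$[\ch V:\lambda]=[V:L(\lambda)]$ for a module $V$.

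For $1\leq d\leq n$ we have the block diagonal subgroup
$G(d)\times G(1)^{n-d}$ of $G(n)$. On characters, restriction to its first
factor $G(d)$ is the substitution $x_{d+1}=\cdots=x_n=1$.

\subsection{The Frobenius Morphism and Linkage}

Let $\dotE$ and $\dotL(\tau)$ denote the natural module and the simple modules
for the ordinary general linear group of degree $n$ over $K$. Twisting by the
Frobenius morphism changes a character $f$ into
$f^F=f(x_1^l,\ldots,x_n^l)$, and we use this notation for any polynomial $f$.

\medskip
\noindent{\bf 1.3.1 Steinberg's Tensor Product Theorem} (\cite{D}, 3.2, (5).)
{\sl If $\mu,\tau\in\Lambda^+(n)$ and $\mu$ is restricted then
$\ch L(\mu+l\tau)=\ch L(\mu)\cdot(\ch\dotL(\tau))^F$.}

\medskip
\noindent{\bf 1.3.2 The Linkage Principle}
{\sl If $\mu,\nu\in\Lambda^+(n)$ and $[\nabla_n(\nu):L_n(\mu)]\neq0$ then the
sequences $(\mu_i+n-i)_{1\leq i\leq n}$ and $(\nu_i+n-i)_{1\leq i\leq n}$ agree
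modulo $l$, up to order.}

\medskip
For $q=1$ see \cite{Jan}, II, Chapter 6. In general 1.3.2 is the statement that
partitions in the same block have the same $l$-core (see \cite{Cox},
Theorem 5.3), since removing a skew $l$-hook subtracts $l$ from one term of the
sequence and reorders it.

\section{Good and Special Partitions}

The terminology of this section is that of \cite{DG}. The truncated symmetric
algebra $\barS(E)$ is the graded $G(n)$-module obtained from the symmetric
algebra $S(E)$ by factoring out the ideal generated by the $l$th powers of the
standard basis vectors. The monomials with all exponents less than $l$ give a
basis. So, putting $u(x)=1+x+\cdots+x^{l-1}$, we have
\begin{equation}\label{gen}
\sum_{r\geq0}y^r\,\ch\barS^r(E)=\prod_{i=1}^n u(yx_i).
\end{equation}
For $\alpha\in\Lambda(m)$ put
$S^\alpha(E)=S^{\alpha_1}(E)\otimes\cdots\otimes S^{\alpha_m}(E)$, and define
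$\barS^\alpha(E)$ in the same way. Then $S(E)^{\otimes m}$ and
$\barS(E)^{\otimes m}$ are the direct sums of the $S^\alpha(E)$ and of the
$\barS^\alpha(E)$, respectively.

\begin{definition}
Let $m\geq1$. A partition $\lambda\in\Lambda^+(n)$ is called \emph{$m$-good} if
$L(\lambda)$ is a composition factor of $S(E)^{\otimes m}$, and
\emph{$m$-special} if it is a composition factor of $\barS(E)^{\otimes m}$.
\end{definition}

We keep $n$ fixed. The next remark is \cite{DG}, Lemma 2.4, and we include its
proof.

\begin{lemma}\label{sum}
The sum of an $m_1$-special partition $\lambda$ and an $m_2$-special partition
$\mu$ is $(m_1+m_2)$-special.
\end{lemma}

\begin{proof}
The module $L(\lambda)\otimes L(\mu)$ is a subquotient of
$\barS(E)^{\otimes(m_1+m_2)}$. Its highest weight is $\lambda+\mu$, so
$L(\lambda+\mu)$ is one of its composition factors.
\end{proof}

\section{Row Selection}

\begin{lemma}\label{select}
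Let $\lambda\in\Lambda^+(n)$ and let $\mu\in\Lambda^+(d)$ consist of any $d$ of
the $n$ entries of $\lambda$, where $1\leq d\leq n$. Then $L_d(\mu)$ is a
composition factor of the restriction of $L_n(\lambda)$ to $G(d)$.
\end{lemma}

\begin{proof}
Let $\rho$ list the remaining entries, so that $(\mu,\rho)$ is a rearrangement
of $\lambda$ and hence a weight of $L_n(\lambda)$. The $\rho$-weight space $V$
of $L_n(\lambda)$ for the factor $G(1)^{n-d}$ is a $G(d)$-submodule having
$\mu$ as a weight. Choose a composition factor $L_d(\nu)$ of $V$ having $\mu$
as a weight. Then $\mu\leq\nu$. Also $(\nu,\rho)$ is a weight of
$L_n(\lambda)$, so its decreasing rearrangement is $\leq\lambda$. By
\eqref{norm},
$$\|\nu\|^2+\|\rho\|^2\leq\|\lambda\|^2=\|\mu\|^2+\|\rho\|^2.$$
Applying \eqref{norm} again, this time to $\mu\leq\nu$, gives $\nu=\mu$.
\end{proof}

\begin{proposition}\label{congruence}
Every $m$-good partition $\lambda$ satisfies the following condition.

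\smallskip
\noindent$(R_m)$ Whenever $\mu_1\geq\cdots\geq\mu_{m+1}$ are the lengths of
$m+1$ different non-empty rows of $\lambda$, one of the numbers
$\mu_i+m+1-i$, $1\leq i\leq m+1$, is divisible by $l$.
\end{proposition}

\begin{proof}
Put $d=m+1$, and let $\mu\in\Lambda^+(d)$ be such a selection of rows. By
Lemma \ref{select}, $L_d(\mu)$ is a composition factor of the restriction to
$G(d)$ of some $S^\alpha(E_n)$, $\alpha\in\Lambda(m)$. The substitution
$x_{d+1}=\cdots=x_n=1$ turns a complete symmetric polynomial into a sum of
complete symmetric polynomials in $x_1,\ldots,x_d$. The character of the
restriction is therefore a sum of products of $m$ of these. By Pieri's formula
it is a sum of Schur polynomials $s_\nu$ in which each $\nu$ has at most $m$
parts. Hence $[\nabla_d(\nu):L_d(\mu)]\neq0$ for some $\nu\in\Lambda^+(d)$ with
$\nu_d=0$. The sequence $(\nu_i+d-i)$ ends in $0$, so by 1.3.2 some term of
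$(\mu_i+d-i)$ is divisible by $l$.
\end{proof}

\section{Distinguished Partitions and Roots of Unity}

\begin{definition}[\cite{DG}, Definition 4.1]
Let $0<m<l$. A partition $\lambda=\lambda^0+l\barlambda$ is
\emph{$m$-distinguished} if $\barlambda_1<m$ and
$\lambda^0=((l-m)^r,a_1,\ldots,a_m)$ for some $r\geq0$ and
$l-m>a_1\geq\cdots\geq a_m\geq0$.
\end{definition}

Put $k=l-m$. For a partition $\mu$, the number of parts lying strictly between
$0$ and $k$ is $\mu'_1-\mu'_k$. So the condition on $\mu=\lambda^0$ may be
written
\begin{equation}\label{alcove}
\mu_1\leq k\quad\hbox{and}\quad\mu'_1-\mu'_k\leq m.
\end{equation}
Note that every partition with first part at most $k$ is restricted.

\begin{proposition}\label{distinguished}
Let $0<m<l$. Every $m$-distinguished $\lambda\in\Lambda^+(n)$ is $m$-special.
\end{proposition}

\begin{proof}
Put $k=l-m$ and $\zeta=\exp(\pi\sqrt{-1}/l)\in\mathbb C$, and let
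$z_a=\zeta^{k+1-2a}$, for $1\leq a\leq l$. These are the $l$ solutions of
$z^l=(-1)^{k+1}$. Hence $\prod_{a=1}^l(1+z_ax)$ and each of the polynomials
$(1+z_ax)\,u(-z_ax)$ are equal to $1+(-1)^mx^l$. It follows that
$$\prod_{a=k+1}^l u(-z_ax)=\big(1+(-1)^mx^l\big)^{m-1}\prod_{a=1}^k(1+z_ax).$$
Take the product of these identities over $x=x_1,\ldots,x_n$. Writing
$y_j=-z_{k+j}$, we get from \eqref{gen} that
\begin{equation}\label{factor}
\sum_{\alpha\in\Lambda(m)}y_1^{\alpha_1}\cdots y_m^{\alpha_m}\,
\ch\barS^\alpha(E)=A\cdot B^F,
\end{equation}
where
$$A=\prod_{i=1}^n\prod_{a=1}^k(1+z_ax_i),\qquad
B=\prod_{i=1}^n\big(1+(-1)^mx_i\big)^{m-1}.$$
So it is enough to show that $[A\cdot B^F:\lambda]\neq0$.

The dual Cauchy identity, \cite{Mac}, I, (4.3$'$), gives
$A=\sum_\nu s_{\nu'}(z_1,\ldots,z_k)\,\ch\nabla(\nu)$, the sum being over
$\nu\in\Lambda^+(n)$ with $\nu_1\leq k$. Hence $[A:\mu]\neq0$ only if
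$\mu_1\leq k$, and then $\mu$ is restricted. Write
$B=\sum_\tau b_\tau\,\ch\dotL(\tau)$. By 1.3.1 we have
$A\cdot B^F=\sum_{\mu,\tau}[A:\mu]\,b_\tau\,\ch L(\mu+l\tau)$, and so
$$[A\cdot B^F:\lambda]=[A:\lambda^0]\;b_{\barlambda}.$$
We check that neither factor is zero.

Up to sign, $b_{\barlambda}$ is the multiplicity of $\dotL(\barlambda)$ in the
$(m-1)$-fold tensor power of the exterior algebra of $\dotE$. This is non-zero
because $\barlambda$, having at most $m-1$ non-empty columns, is the highest
weight of a tensor product of $m-1$ exterior powers.

Now put $\mu=\lambda^0$. We have
$$[A:\mu]=\sum_{\nu\geq\mu,\ \nu_1\leq k}
s_{\nu'}(z_1,\ldots,z_k)\,[\nabla(\nu):L(\mu)].$$
For $\nu$ in this sum, $\nu'\leq\mu'$ in $\Lambda^+(k)$, so that
$\nu'_1-\nu'_k\leq\mu'_1-\mu'_k\leq m$, by \eqref{alcove}. Both alternants in
the definition of $s_{\nu'}(z_1,\ldots,z_k)$ are Vandermonde determinants, up to
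a scalar, and evaluating them gives the quantum dimension formula (cf.\
\cite{Mac}, I.3, Example 1)
$$s_{\nu'}(z_1,\ldots,z_k)=\prod_{1\leq a<b\leq k}
\frac{\sin\big(\pi(\nu'_a-\nu'_b+b-a)/l\big)}{\sin\big(\pi(b-a)/l\big)}.$$
Since $0<b-a\leq\nu'_a-\nu'_b+b-a\leq m+k-1<l$, all the sines are positive.
Thus $[A:\mu]$ is a sum of non-negative real numbers, in which the term
$\nu=\mu$ is positive.
\end{proof}

\section{The Main Results}

One combinatorial step remains.

\begin{proposition}\label{cut}
Let $m\geq1$ and let $\lambda$ be a partition which satisfies $(R_m)$ and has
$\lambda_1\leq m(l-1)$. Then $\lambda=\lambda(1)+\cdots+\lambda(s)$, with
$\lambda(i)$ an $m_i$-distinguished partition and $m_1+\cdots+m_s=m$.
\end{proposition}

\begin{proof}
Follow the boundary of the diagram from the foot of the first column to the end
of the first row, writing $\cc$ for each step to the right and $\rr$ for each
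step upwards. Continue with infinitely many letters $\cc$, for the empty
columns. In the resulting word a row of length $a$ is a letter $\rr$ with
exactly $a$ letters $\cc$ before it, and a column of height $h$ is a letter
$\cc$ with exactly $h$ letters $\rr$ after it.

Mark off $m$ \emph{windows} in turn. Each consists of $l$ consecutive letters
and starts at the first $\cc$ not lying in an earlier window. Thus only letters
$\rr$ are skipped between windows.

\medskip
\noindent{\it Step 1. The windows contain at most $m$ letters $\rr$ in all.}

\smallskip
Suppose not. The first $m+1$ of them, from left to right, represent rows of
lengths $\mu_{m+1}\leq\cdots\leq\mu_1$. Join the windows together to form a word
of length $ml$. As no $\cc$ was skipped, the letter representing $\mu_i$ has
exactly $\mu_i+(m+1-i)$ letters before it in this word. By $(R_m)$ this number
is a multiple of $l$ for some $i$. That letter is then the first of its window,
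which is absurd, since windows start with $\cc$.

\medskip
\noindent{\it Step 2. Grouping the columns.}

\smallskip
Call a finite set $C$ of columns \emph{narrow} if $|C|\leq l$ and any two
heights of columns in $C$ differ by at most $l-|C|$. The columns in one window
form a narrow set $C$, because the window has just $l-|C|$ letters $\rr$. A
subset of a narrow set is narrow. By Step 1 the windows contain at least $ml-m$
letters $\cc$, so the first $m(l-1)$ columns are divided among at most $m$
narrow sets. Since $m(l-1)\geq m$, we may subdivide to obtain a division of
these columns into exactly $m$ non-empty narrow sets $C_1,\ldots,C_m$.

\medskip
\noindent{\it Step 3. Conclusion.}

\smallskip
Put $m_i=l-|C_i|$ and $\sigma(i)=\sum_{j\in C_i}\omega_{\lambda'_j}$. Then
$0\leq m_i<l$ and $\sum_i m_i=ml-m(l-1)=m$. Also $\sum_i\sigma(i)=\lambda$,
because $\lambda_1\leq m(l-1)$. Number the sets so that $m_i>0$ precisely for
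$i\leq s$. For $i\leq s$, narrowness says that $\sigma(i)$ satisfies
\eqref{alcove} with parameter $m_i$. For $i>s$ it says that $\sigma(i)$ has the
form $l\omega_h$. The number of terms of the second kind is
$m-s=\sum_{i\leq s}(m_i-1)$. Share them out, adding $m_i-1$ of them to
$\sigma(i)$ for each $i\leq s$. The resulting partitions $\lambda(i)$ are
$m_i$-distinguished and have sum $\lambda$.
\end{proof}

\begin{example}
\rm Take $l=m=3$ and $\lambda=(5,4,4,1,1,1)$. The word, with its windows in
brackets, is
$$[\cc\rr\rr]\;\rr\;[\cc\cc\cc]\;\rr\rr\;[\cc\rr\cc]\;\cc\cc\cdots.$$
The three sets of columns have heights $(6)$, $(3,3,3)$ and $(1,0)$. We obtain
$\lambda$ as the sum of the $2$-distinguished partition $\omega_6+3\omega_3$ and
the $1$-distinguished partition $\omega_1$.
\end{example}

We can now prove the theorem. The equivalence of (i) and (iv) is \cite{DG},
Theorem 6.5, and that of (i) and (ii) is \cite{DG}, Corollary 6.6.

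\begin{theorem}\label{main}
Let $m\geq1$. For $\lambda\in\Lambda^+(n)$ the following are equivalent:

(i) $\lambda$ is $m$-special;

(ii) $\lambda$ is $m$-good and $\lambda_1\leq m(l-1)$;

(iii) $\lambda$ satisfies $(R_m)$ and $\lambda_1\leq m(l-1)$;

(iv) $\lambda=\lambda(1)+\cdots+\lambda(s)$, where each $\lambda(i)$ is an
$m_i$-distinguished partition, restricted or not, and $m_1+\cdots+m_s=m$.
\end{theorem}

\begin{proof}
The module $\barS(E)^{\otimes m}$ is a quotient of $S(E)^{\otimes m}$ and, by
\eqref{gen}, the entries of its weights are at most $m(l-1)$. So (i) implies
(ii). Proposition \ref{congruence} shows that (ii) implies (iii), and
Proposition \ref{cut} that (iii) implies (iv). Finally, the summands in (iv)
belong to $\Lambda^+(n)$, since $\lambda$ does, so (iv) implies (i) by
Proposition \ref{distinguished} and Lemma \ref{sum}.
\end{proof}

Conditions (iii) and (iv) do not involve $n$, so the property of being
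$m$-special is the same for all $n$ with $\lambda\in\Lambda^+(n)$. Moreover
$(R_m)$ is vacuous when $m\geq n$, and this gives the following (cf.\
\cite{DG}, Corollaries 6.7 and 6.8).

\begin{corollary}\label{large}
If $m\geq n$ then the composition factors of $\barS(E)^{\otimes m}$ are exactly
the modules $L(\lambda)$ with $\lambda\in\Lambda^+(n)$ and
$\lambda_1\leq m(l-1)$.
\end{corollary}

\end{document}
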